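\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\C}{\mathbf C}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sExt}{\underline{\mathrm{Ext}}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\em Proof}. }
\title{Kuranishi spaces of symplectic resolutions:\\ a short proof of Namikawa's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}{\bf Introduction}\end{center}

We use the terminology of Namikawa [Na 1]. A compact K\"ahler manifold is {\em symplectic} if it carries an everywhere non-degenerate holomorphic 2-form. A {\em projective symplectic variety} is a normal projective variety $X$, with at worst rational Gorenstein singularities, together with such a form $\omega$ on its smooth part. A resolution $\pi:Y\to X$ is {\em symplectic} if $\pi^*\omega$ makes $Y$ a symplectic manifold. Fix such a resolution, and put $n=\dim X$ and $\Sigma=\mathrm{Sing}(X)$. We give a new proof of the main theorem of [Na 1], which is Theorem (2.2) there.

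\head{Theorem (2.3)}. {\em (1) The Kuranishi spaces $\Def(Y)$ and $\Def(X)$ are smooth, and their dimensions agree.

(2) The natural map $\pi_*:\Def(Y)\to\Def(X)$ is a finite covering. That is, it restricts to a proper surjection with finite fibers between suitable neighborhoods of the base points.

(3) $X$ can be smoothed by a flat deformation. Every smoothing of $X$ is a symplectic manifold and is a deformation of $Y$.}

\medskip
The hard part is the inequality $\dim\Ext^1(\Omega^1_X,\cO_X)\le h^1(Y,\Theta_Y)$. It can be tested on an open set $U\subset X$, with complement of codimension at least 4, on which the singularities are locally trivial families of rational double points. There it comes down to comparing two analytic sheaves,
$$T:=\sExt^1(\Omega^1_U,\cO_U)\qquad\text{and}\qquad N:=(R^1\pi_*\Theta_Y)|_U .$$

\head{Proposition (2.2)}. {\em $h^0(U,T)\le h^0(U,N)$.}

\medskip
The theorem goes back to Burns and Wahl [B-W] in the case of K3 surfaces. In [Na 1], the set $U$ is found by a study of rational curves on threefold sections of $Y$. The bound on $h^0(T)$ is then read off from a list of filtrations of $T$, one for each Dynkin type and each possible monodromy. This list is Lemma (1.9) there, and the preprint omits its proof. Kaledin [Ka] later obtained $U$ from a general stratification theorem, which rests on the mixed Hodge theory of the fibers of a resolution. In [Na 3, \S\S 3--4] the corresponding count for Poisson deformations is made by identifying the monodromy with a diagram automorphism acting on the quotient $\mathfrak h/W$ of a Cartan subalgebra. For extensions and refinements of the theorem, see [Na 2], [Ma] and [B-L].

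The proof below never computes $T$ or its monodromy. It has no division into cases and no Lie theory, and it quotes no structure theorem for symplectic singularities in higher dimension. The idea is to construct a smoothing {\em first}. Let $\cY\to\cX$ be a deformation of $\pi$ over a disc with coordinate $t$, which is an isomorphism for $t\ne0$. Multiplication by $t$ on the relative versions $\mathcal T$ and $\mathcal N$ of our two sheaves gives exact sequences
$$0\to Q\to\mathcal T\stackrel{t}{\to}\mathcal T\to T\to0,\qquad
0\to Q\to\mathcal N\stackrel{t}{\to}\mathcal N\to N\to0$$
with the same kernel $Q$. Hamiltonian vector fields act on all these sheaves, and with this action the sheaves have finite length. So $T$ and $N$ have the same composition factors. Since $N$ comes from a permutation representation, it is semisimple, and (2.2) follows. The required geometry of $\pi$ is derived in Section 1 from a single rank estimate, Lemma (1.1).

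The comparison of composition factors appears to be new. The following ideas are borrowed. The general plan, which combines a tangent space bound on $U$ with the finiteness of $\pi_*$, is Namikawa's. So is the use of Fujiki's deformations without curves [Fu] to smooth $X$. Passing from $\omega$ to $\bar\omega$, as in (1.1), is an idea of Wierzba [Wi]. Proposition (1.2) shortens Kaledin's argument with Hamiltonian fields [Ka] in the case at hand, and splits off a factor as in [We]. The vanishing proved in (1.3) is a case of a theorem of Esnault and Viehweg [E-V]; see also [dC-M, \S 2.1]. For isolated singularities, $Q$ is the module whose length gives the dimension of a smoothing component in the work of Wahl [Wa] and Greuel--Looijenga [G-L].

\medskip
\begin{center}{\bf 1. Symplectic resolutions in codimension two}\end{center}

The manifold $Y$ is K\"ahler and Moishezon, hence projective. We write $\omega$ also for the form on $Y$; it is closed. Its top power trivializes $K_Y$ and $K_X$, so $\pi$ is an isomorphism over $X\setminus\Sigma$. Since the singularities are rational, $X$ is Cohen--Macaulay and $R\pi_*\cO_Y=\cO_X$.

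\head{Lemma (1.1)}. {\em Let $F\subset Y$ be an irreducible closed subvariety and put $d=\dim\pi(F)$. Then $\omega|_F$ has rank at most $d$ at every smooth point of $F$. Consequently $\pi$ is semismall: the set of $x\in X$ with $\dim\pi^{-1}(x)\ge i$ has dimension at most $n-2i$.}

\pf Let $\mu:F'\to F\subset Y$ be a projective resolution, and let $2k>d$. The map
$$H^{2k}(X,\cO_X)=H^{2k}(Y,\cO_Y)\stackrel{\mu^*}{\longrightarrow}H^{2k}(F',\cO_{F'})$$
factors through $H^{2k}(\pi(F),\cO_{\pi(F)})=0$. Hence the Dolbeault class of $\mu^*\bar\omega^k$ is zero. By Hodge symmetry on $F'$ we get $\mu^*\omega^k=0$, which is the first assertion.

By linear algebra the rank of $\omega|_F$ is at least $2\dim F-n$. So if the fibers of $F\to\pi(F)$ have dimension at least $i$, then $2(d+i)-n\le d$. This gives the second assertion. Q.E.D.

\medskip
Let $f$ be a holomorphic function on an open subset of $X$. Over that subset, define the {\em Hamiltonian field} $H_f$ on $Y$ by $H_f\lrcorner\,\omega=d(\pi^*f)$. It acts on $\pi_*\cO_Y=\cO_X$, so it is also a vector field on $X$. Put $\{f,g\}=H_f(g)=\omega(H_g,H_f)$. The local flows of $H_f$ on $Y$ and on $X$ commute with $\pi$. They preserve $\omega$, and therefore the bracket.

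Let $r(x)$ be the rank of the skew form $\{f,g\}(x)$ on $\mathfrak m_x/\mathfrak m_x^2$. It is even, and it equals $n$ outside $\Sigma$. Put
$$\Sigma_0=\{x\in X: r(x)\le n-4\},\qquad U=X\setminus\Sigma_0,\qquad \tilde U=\pi^{-1}(U),\qquad B=\Sigma\setminus\Sigma_0 .$$
The set $\Sigma_0$ is Zariski closed, being cut out by minors of the matrix of brackets of affine coordinates.

\head{Proposition (1.2)}. {\em (1) $\dim\Sigma_0\le n-4$.

(2) Over an analytic neighborhood of any point of $B$, the map $\pi$ is isomorphic to $\rho\times\mathrm{id}:\tilde S\times P\to S\times P$. Here $\rho$ is the minimal resolution of a rational double point and $P$ is a polydisc of dimension $n-2$. In particular $B$ is smooth of dimension $n-2$. Its tangent spaces are spanned by Hamiltonian fields.}

\pf (1) Let $Z$ be an irreducible component of $\Sigma_0$, of dimension $d$. Choose an irreducible component $F$ of $\pi^{-1}(\Sigma_0)$ with $\pi(F)=Z$, and a general point $y\in F$. Hamiltonian flows preserve $r$, hence $\pi^{-1}(\Sigma_0)$. So all the vectors $H_f(y)$ lie in $V:=T_yF$.

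Let $b:V\to V^*$ be contraction with $\omega|_V$. The covectors $b(H_f(y))=d(\pi^*f)|_V$ span a space of dimension $d$, because $F\to Z$ is a submersion at $y$. But $b$ has rank at most $d$ by (1.1). So $b$ has rank exactly $d$, and the $H_f(y)$ span $V/\ker b$. The form $\{f,g\}(\pi(y))=\omega(H_g(y),H_f(y))$ therefore has rank $d$. Thus $d=r(\pi(y))\le n-4$.

(2) Let $x\in B$. Since $r(x)\ge n-2$, there are $f_1,\dots,f_{n-2}\in\mathfrak m_x$ for which the matrix $(\{f_i,f_j\}(x))$ is invertible. Embed the germ $(X,x)$ in some $\C^e$, and extend the functions $f_i$ and the fields $H_{f_i}$ to the ambient germ. Then $M=\{f_1=\dots=f_{n-2}=0\}$ is a submanifold, and the $H_{f_i}(x)$ form a basis of a complement to $T_xM$.

For small $a\in\C^{n-2}$, let $\varphi_a$ be the composite of the flows of the $H_{f_i}$ for the times $a_i$. The map $(s,a)\mapsto\varphi_a(s)$ is a local isomorphism $M\times P\to\C^e$. The flows preserve $X$, so this map identifies $S\times P$ with a neighborhood of $x$ in $X$, where $S=M\cap X$. The flows lift to $Y$, so the preimage of this neighborhood is identified with $\tilde S\times P$, where $\tilde S=\pi^{-1}(S)$.

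It follows that $(S,x)$ is a normal surface singularity and that $\tilde S$ is a resolution with trivial canonical bundle. Hence $(S,x)$ is a rational double point and $\tilde S$ is its minimal resolution. Finally, $B$ corresponds to $\{x\}\times P$, whose tangent space at $x$ is spanned by the $H_{f_i}(x)$. Q.E.D.

\medskip
From now on, the groups $H^1$ and $\Ext^1$ on $U$ and $\tilde U$ are taken in the algebraic category. The sheaves $T$ and $N$ of the Introduction, and their sections, are analytic.

\head{Proposition (1.3)}. {\em Restriction gives isomorphisms}
$$\Ext^1(\Omega^1_X,\cO_X)\cong\Ext^1(\Omega^1_U,\cO_U),\qquad H^1(Y,\Theta_Y)\cong H^1(\tilde U,\Theta_{\tilde U}).$$

\pf Since $X$ is Cohen--Macaulay and $\Sigma_0$ has codimension at least 4, the local cohomology sheaves $\mathcal H^i_{\Sigma_0}(\cO_X)$ vanish for $i\le3$. Hence
\begin{equation}\label{depth}
\Ext^i_{\Sigma_0}(G,\cO_X)=0\quad\text{for $i\le3$ and every coherent sheaf $G$.}
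\end{equation}
Taking $G=\Omega^1_X$ gives the first isomorphism.

As $K_Y$ and $K_X$ are trivial, Grothendieck duality for $\pi$ reads $R\pi_*\Theta_Y\cong R\underline{\mathrm{Hom}}(R\pi_*\Omega^1_Y,\cO_X)$. Therefore
$$H^i_{\pi^{-1}(\Sigma_0)}(Y,\Theta_Y)\cong\Ext^i_{\Sigma_0}(R\pi_*\Omega^1_Y,\cO_X).$$
We show below that $R^q\pi_*\Omega^1_Y=0$ for $q\ge2$. Then (\ref{depth}) implies that these groups vanish for $i\le2$, which gives the second isomorphism.

Let $A$ be a general member of a sufficiently ample linear system on $X$. The divisor $D=\pi^{-1}(A)$ is smooth. By (1.1), the support of $R^j\pi_*\C$ has dimension at most $n-j$. By Artin's theorem [La, 3.1.13], a constructible sheaf on the affine variety $X\setminus A$ has no cohomology above the dimension of its support. So $H^k(Y\setminus D,\C)=0$ for $k>n$. The spectral sequence $H^q(Y,\Omega^p_Y(\log D))\Rightarrow H^{p+q}(Y\setminus D,\C)$ degenerates at $E_1$ [De, 3.2.13]. Thus the first term of
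$$0\to\Omega_Y^{n-1}(\log D)\to\Omega_Y^{n-1}(D)\to K_D(D)\to0$$
has no cohomology in degrees $q\ge2$. The same holds for the last term by Kawamata--Viehweg vanishing, since $D|_D$ is nef and big. By Serre vanishing we obtain
$$H^0(X,(R^q\pi_*\Omega^{n-1}_Y)(A))=H^q(Y,\Omega_Y^{n-1}(D))=0\qquad(q\ge2).$$
The sheaf on the left is globally generated, so it is zero. It remains to note that $\omega^{n/2-1}$ identifies $\Omega^1_Y$ with $\Omega^{n-1}_Y$. Q.E.D.

\medskip
By (1.2), the irreducible components of the fibers $\pi^{-1}(x)$, $x\in B$, are the points of a finite unramified covering $p:B'\to B$. Let $m$ be the number of connected components of $B'$.

\head{Lemma (1.4)}. {\em (1) $\pi_*\Theta_{\tilde U}=\Theta_U$.

(2) Identify $\Theta_Y$ with $\Omega^1_Y$ by $\omega$. Then integration over the components of the fibers is an isomorphism $N\cong p_*\cO_{B'}$.

(3) $h^0(U,N)=m$, and the map $H^1(Y,\Theta_Y)\to H^0(U,N)$ is surjective.}

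\pf Assertions (1) and (2) are local. On $\tilde S\times P$ the tangent and cotangent sheaves are pulled back from $\tilde S$, up to trivial summands, and $R\rho_*\cO_{\tilde S}=\cO_S$. So it is enough to treat $\rho:\tilde S\to S$.

For (1), recall that $\tilde S$ is obtained by repeatedly blowing up singular points. A vector field vanishes at an isolated singular point, so it lifts at each step (cf.\ [B-W, \S 1]).

For (2), take $S$ Stein and such that $\tilde S$ retracts onto the union of the exceptional curves $C_1,\dots,C_l$. We have $H^1(\tilde S,\Omega^2)\cong H^1(\tilde S,\cO)=0$. The Hodge--de Rham spectral sequence then shows that $H^1(\tilde S,\Omega^1)$ is a subquotient of $H^2(\tilde S,\C)$, so its dimension is at most $l$. The integration map $H^1(\tilde S,\Omega^1)\to\C^l$ sends the classes of the $C_i$ to the rows of the negative definite matrix $(C_i\cdot C_j)$. It is therefore surjective, and hence bijective.

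For (3), note that by (1.2) the boundary of $B$ in its projective closure $\bar B$ has codimension at least 2. A holomorphic function on $B$ thus extends to the normalization of $\bar B$, and is locally constant. A holomorphic function on $B'$ is a root of its characteristic polynomial over $B$, so it too is locally constant. Hence $h^0(U,N)=m$.

The connected components of $B'$ correspond to the irreducible components of $\pi^{-1}(B)$. Their closures are divisors $E_1,\dots,E_m$ on $Y$. The class of $E_i$ in $H^1(Y,\Omega^1_Y)$ maps to the function $C\mapsto E_i\cdot C$ on $B'$. These $m$ functions are linearly independent, again by negative definiteness on the slices $\tilde S$. Q.E.D.

\medskip
\begin{center}{\bf 2. Deformations of $X$ and $Y$}\end{center}

We use the following general facts.

\smallskip
(a) The Zariski tangent space of $\Def(X)$ at $0$ is $\Ext^1(\Omega^1_X,\cO_X)$. Since $Y$ is K\"ahler with trivial canonical bundle, $\Def(Y)$ is smooth of dimension $h^1(Y,\Theta_Y)$ [Bo, Ti, To].

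(b) The nearby fibers $Y_s$, $s\in\Def(Y)$, are K\"ahler with constant Hodge numbers. Every holomorphic 2-form on $Y$ extends to a holomorphic family of 2-forms on them [Vo, Ch.\ 9--10]. In particular, $\omega$ extends to a family of symplectic forms $\omega_s$.

(c) Since $\pi_*\cO_Y=\cO_X$ and $R^1\pi_*\cO_Y=0$, the map $\pi$ extends to a morphism of the Kuranishi families, lying over a map $\pi_*:\Def(Y)\to\Def(X)$ [Ko-Mo, 11.4].

\smallskip
Write $\pi_s:Y_s\to X_s$ for the resulting map of fibers, where $X_s$ is the fiber over $\pi_*(s)$. For small $s$, the space $X_s$ is connected and normal, because $X$ is. Moreover $\pi_s$ is bimeromorphic, because it remains an isomorphism near any given smooth point of $X$. Given a map from a disc $(\Delta,0)$ with coordinate $t$ to $(\Def(Y),0)$, we denote by $\Pi:\cY\to\cX$ the induced morphism of families over $\Delta$. We shrink $\Delta$ freely.

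\head{Lemma (2.1)}. {\em There is a disc $\Delta\subset\Def(Y)$ through $0$ such that $\pi_t$ is an isomorphism for all $t\neq0$.}

\pf Let $\kappa$ be a K\"ahler form on $Y$. Along a disc with tangent vector $\xi\in H^1(Y,\Theta_Y)$, trivialize $\cY$ differentiably. By Griffiths' formula, the derivative of $[\omega_t]\in H^2(Y,\C)$ at $0$ is $\xi\lrcorner\,\omega+[\sigma]$ for some holomorphic 2-form $\sigma$. Choose the disc so that $\xi\lrcorner\,\omega=[\kappa]$. Replace $\omega_t$ by $\omega_t-t\sigma_t$, where $\sigma_t$ extends $\sigma$. The derivative is now $[\kappa]$.

For small $t$ the closed form $\kappa$ is still positive on the complex tangent lines of $Y_t$. So the class $\gamma\in H_2(Y,\mathbf Z)$ of a compact curve in $Y_t$ satisfies $\langle\kappa,\gamma\rangle>0$, while $\langle\omega_t,\gamma\rangle=0$. Thus $t$ is a zero of the non-constant holomorphic function $s\mapsto\langle\omega_s,\gamma\rangle$. As $H_2(Y,\mathbf Z)$ is countable, only countably many $Y_t$ contain a compact curve.

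By Hironaka's Chow lemma [Hi], $\pi_t$ is dominated by a projective morphism to $X_t$. Its fibers are therefore images of projective schemes, and any fiber of positive dimension contains a curve. So the set of $t$ for which $\pi_t$ is not finite is countable. This set is also analytic, so after shrinking $\Delta$ it is contained in $\{0\}$. A finite bimeromorphic map onto a normal space is an isomorphism. Q.E.D.

\head{Proposition (2.2)}. {\em $h^0(U,T)\le h^0(U,N)$.}

\pf Take $\Pi:\cY\to\cX$ over the disc of (2.1). The space $\cX$ is normal. Over $\cX\setminus\Sigma$ the map $\Pi$ is an isomorphism, and $\cX\setminus\Sigma$ is smooth over $\Delta$. We work on $\cU=\cX\setminus\Sigma_0$. There the coherent sheaves
$$\mathcal T=\sExt^1(\Omega^1_{\cX/\Delta},\cO_\cX),\qquad\mathcal N=R^1\Pi_*\Theta_{\cY/\Delta}$$
are supported on $B$. Let $Q$ be the cokernel, on $\cU$, of the restriction map $\Theta_{\cX/\Delta}\to\Theta_X$.

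\head{Claim 1}. {\em There are natural exact sequences}
\begin{equation}\label{two}
0\to Q\to\mathcal T\stackrel{t}{\to}\mathcal T\to T\to0,\qquad
0\to Q\to\mathcal N\stackrel{t}{\to}\mathcal N\to N\to0 .
\end{equation}

\pf By (1.2), $U$ has hypersurface singularities. So $\cU$ is locally a hypersurface in $\C^{n+1}\times\Delta$. Hence $\Omega^1_{\cX/\Delta}$ locally has a free resolution $0\to\cO_\cX\to\cO_\cX^{n+1}$, which restricts to a resolution of $\Omega^1_X$. It follows that $\sExt^2(\Omega^1_{\cX/\Delta},\cO_\cX)=0$ and $\sExt^1(\Omega^1_{\cX/\Delta},\cO_X)=T$ on $\cU$. Applying $\underline{\mathrm{Hom}}(\Omega^1_{\cX/\Delta},-)$ to
$$0\to\cO_\cX\stackrel{t}{\to}\cO_\cX\to\cO_X\to0$$
now gives the first sequence.

For the second, apply $\Pi_*$ to
$$0\to\Theta_{\cY/\Delta}\stackrel{t}{\to}\Theta_{\cY/\Delta}\to\Theta_Y\to0 .$$
Over $\cU$ the fibers have dimension at most 1, so $R^2\Pi_*\Theta_{\cY/\Delta}=0$. We have $\Pi_*\Theta_{\cY/\Delta}=\Theta_{\cX/\Delta}$ by Hartogs' theorem, because $\Sigma\subset\cX$ and $\pi^{-1}(\Sigma)\subset\cY$ have codimension at least 2. Finally, $\pi_*\Theta_{\tilde U}=\Theta_U$ by (1.4). So the kernel of $t$ on $\mathcal N$ is again $Q$. Q.E.D.

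\medskip
By means of the forms $\omega_t$, each local function $f$ on $\cX$ defines a Hamiltonian field $H_f$ on $\cY$ and on $\cX$. It satisfies $H_f(t)=0$, and on the central fiber it is the Hamiltonian field of $f|_X$.

Define a category $\mathcal C$ as follows. An object is a coherent sheaf $M$ on $\cU$, supported on $B$, together with $\C$-linear operators $L_f$. There is one operator for each local function $f$, acting on $M$ over the domain of $f$. The operators are compatible with restriction and satisfy
$$L_f(gu)=H_f(g)\,u+g\,L_f(u)\qquad(g\in\cO_\cU,\ u\in M).$$
Morphisms are the $\cO_\cU$-linear maps commuting with all $L_f$. Kernels and cokernels inherit the operators, so $\mathcal C$ is abelian.

The Lie derivatives along the $H_f$ make (\ref{two}) into exact sequences in $\mathcal C$. Indeed, extend scalars to $\C[\epsilon]/(\epsilon^2)$. Then $1+\epsilon H_f$ is an automorphism of $\Pi$ over the domain of $f$, and it fixes $t$. The sheaves and maps in (\ref{two}) are functorial and commute with this flat extension. So each term acquires a semilinear automorphism $1+\epsilon L_f$, and these commute with the maps.

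\head{Claim 2}. {\em Every object of $\mathcal C$ has finite length.}

\pf If $gM=0$, the rule above gives $H_f(g)M=0$. So the annihilator of $M$ is stable under Hamiltonian fields, and the support of $M$ is invariant under their flows. By (1.2), the support is then a union of connected components of $B$.

Choose a point $x_i$ in each of the finitely many components, and let $\mathfrak p_i\subset\cO_{\cU,x_i}$ be the prime ideal of $B$. The functor $M\mapsto\bigoplus_i(M_{x_i})_{\mathfrak p_i}$ is exact and takes values in modules of finite length. By the description of the supports, it kills no non-zero object. This bounds the length of every chain of subobjects of $M$. Q.E.D.

\head{Claim 3}. {\em $N$ is a semisimple object of $\mathcal C$.}

\pf Hamiltonian flows preserve $\omega$, so they respect the isomorphism $N\cong p_*\cO_{B'}=\cO_B\otimes_\C p_*\C$ of (1.4). Thus $L_f$ is differentiation along $H_f|_B$ for the natural flat connection on this bundle. By (1.2) these fields generate $\Theta_B$. So the subobjects of $N$ are the coherent subsheaves stable under the connection, and these correspond to the local subsystems of $p_*\C$. The monodromy of $p_*\C$ on each component of $B$ is a finite permutation group, so Maschke's theorem applies. Q.E.D.

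\medskip
By Claim 1 we have $[T]=[Q]=[N]$ in the Grothendieck group of $\mathcal C$. By Claim 2 and the Jordan--H\"older theorem, $T$ and $N$ have the same composition factors $M_1,\dots,M_k$, counted with multiplicity. By Claim 3, $N\cong\bigoplus M_j$. Since $H^0$ is left exact,
$$h^0(U,T)\le\sum_jh^0(M_j)=h^0(U,N).$$
This proves Proposition (2.2). Q.E.D.

\head{Theorem (2.3)}. {\em (1) $\Def(Y)$ and $\Def(X)$ are smooth, and their dimensions agree.

(2) $\pi_*:\Def(Y)\to\Def(X)$ is a finite covering.

(3) $X$ can be smoothed by a flat deformation. Every smoothing of $X$ is a symplectic manifold and is a deformation of $Y$.}

\pf Put $d=h^1(Y,\Theta_Y)=\dim\Def(Y)$.

\head{Claim 1}. {\em $\dim\Ext^1(\Omega^1_X,\cO_X)\le d$.}

\pf The local-to-global sequence and the Leray sequence, together with (1.3) and (1.4)(1), give exact sequences
$$0\to H^1(U,\Theta_U)\to\Ext^1(\Omega^1_X,\cO_X)\to H^0(U,T),$$
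$$0\to H^1(U,\Theta_U)\to H^1(Y,\Theta_Y)\to H^0(U,N).$$
In the last terms we have passed from algebraic to analytic sections. This preserves exactness, since the former inject into the latter. The last map of the second sequence is surjective by (1.4)(3). Hence, by (2.2),
$$\dim\Ext^1(\Omega^1_X,\cO_X)\le h^1(U,\Theta_U)+h^0(U,N)=d.\qquad\text{Q.E.D.}$$

\head{Claim 2}. {\em The point $0$ is isolated in $\pi_*^{-1}(0)$.}

\pf Otherwise there is a non-constant map $c:(\Delta,0)\to(\Def(Y),0)$ with $\pi_*\circ c=0$. Over it we have $\cX=X\times\Delta$. Consider the meromorphic map
$$g=(\pi\times\mathrm{id})^{-1}\circ\Pi:\cY\dashrightarrow Y\times\Delta .$$
It is holomorphic outside an analytic set $I$ of codimension at least 2, and it is the identity on a dense open subset of the central fiber. Write
$$g^*(\omega^{n/2}\wedge dt)=h\,\omega_t^{n/2}\wedge dt .$$
The function $h$ extends across $I$. The fibers are compact and connected, so $h$ depends only on $t$, and $h(0)=1$. After shrinking $\Delta$, the map $g$ is therefore a local isomorphism on $\cY\setminus I$.

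The pull-back of $\partial/\partial t$ by $g$ extends across $I$ to a holomorphic vector field on $\cY$ which lifts $\partial/\partial t$. So the Kodaira--Spencer class of $\cY\to\Delta$ vanishes at every $t$. On the other hand, $h^1(Y_s,\Theta_{Y_s})=h^{1,1}(Y_s)$ is constant. Hence the Kodaira--Spencer maps $T_s\Def(Y)\to H^1(Y_s,\Theta_{Y_s})$ form a map of vector bundles. It is bijective at $0$, and so near $0$. Thus $c'(t)=0$ for all small $t$, a contradiction. Q.E.D.

\medskip
By Claim 2, $\pi_*$ restricts to a proper map with finite fibers $V\to W$ between small neighborhoods of the base points. Its image is a closed analytic subset of dimension $d$ at $0$. With Claim 1 this gives
$$d\le\dim_0\Def(X)\le\dim\Ext^1(\Omega^1_X,\cO_X)\le d .$$
So $\Def(X)$ is smooth of dimension $d$. Taking $W$ to be a connected manifold, we see that $V\to W$ is surjective. This proves (1) and (2).

Lemma (2.1) provides a smoothing of $X$. Conversely, by versality and (2), every sufficiently small deformation of $X$ is isomorphic to $X_s$ for some $s\in V$. Suppose that $X_s$ is smooth. The map $\pi_s$ is an isomorphism outside a subset of codimension at least 2 in $X_s$. By Hartogs' theorem, $\omega_s^{n/2}=\pi_s^*\eta$ for a holomorphic $n$-form $\eta$ on $X_s$. Since $\omega_s^{n/2}$ has no zeros, neither has the Jacobian of $\pi_s$. Thus $\pi_s$ is a proper bimeromorphic local isomorphism, and $X_s$ is isomorphic to the symplectic manifold $Y_s$. This proves (3). Q.E.D.

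\medskip
\begin{center}{\bf References}\end{center}
{\small
\begin{description}
\item[{[B-L]}] B. Bakker, C. Lehn, A global Torelli theorem for singular symplectic varieties, J. Eur. Math. Soc. 23 (2021); arXiv:1612.07894.
\item[{[Bo]}] F. Bogomolov, Hamiltonian K\"ahler manifolds, Dokl. Akad. Nauk SSSR 243 (1978).
\item[{[B-W]}] D. Burns, J. Wahl, Local contributions to global deformations of surfaces, Invent. Math. 26 (1974).
\item[{[dC-M]}] M. de Cataldo, L. Migliorini, The hard Lefschetz theorem and the topology of semismall maps, Ann. Sci. \'Ecole Norm. Sup. 35 (2002); math/0006187.
\item[{[De]}] P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971).
\item[{[E-V]}] H. Esnault, E. Viehweg, Vanishing and non-vanishing theorems, Ast\'erisque 179--180 (1989).
\item[{[Fu]}] A. Fujiki, On primitively symplectic compact K\"ahler V-manifolds of dimension four, in: Classification of algebraic and analytic manifolds, Progr. Math. 39 (1983).
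\item[{[G-L]}] G.-M. Greuel, E. Looijenga, The dimension of smoothing components, Duke Math. J. 52 (1985).
\item[{[Hi]}] H. Hironaka, Flattening theorem in complex-analytic geometry, Amer. J. Math. 97 (1975).
\item[{[Ka]}] D. Kaledin, Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. 600 (2006); math/0310186.
\item[{[Ko-Mo]}] J. Koll\'ar, S. Mori, Classification of three-dimensional flips, J. Amer. Math. Soc. 5 (1992).
\item[{[La]}] R. Lazarsfeld, Positivity in algebraic geometry I, Springer, 2004.
\item[{[Ma]}] E. Markman, Modular Galois covers associated to symplectic resolutions of singularities, J. Reine Angew. Math. 644 (2010); arXiv:0807.3502.
\item[{[Na 1]}] Y. Namikawa, Deformation theory of singular symplectic $n$-folds, Math. Ann. 319 (2001); math/0010113. Numbers refer to the preprint.
\item[{[Na 2]}] Y. Namikawa, On deformations of $\mathbf Q$-factorial symplectic varieties, J. Reine Angew. Math. 599 (2006); math/0506534.
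\item[{[Na 3]}] Y. Namikawa, Poisson deformations of affine symplectic varieties, Duke Math. J. 156 (2011); math/0609741.
\item[{[Ti]}] G. Tian, Smoothness of the universal deformation space of compact Calabi--Yau manifolds and its Petersson--Weil metric, in: Mathematical aspects of string theory, World Scientific, 1987.
\item[{[To]}] A. Todorov, The Weil--Petersson geometry of the moduli space of $SU(n\ge3)$ (Calabi--Yau) manifolds I, Comm. Math. Phys. 126 (1989).
\item[{[Vo]}] C. Voisin, Hodge theory and complex algebraic geometry I, Cambridge Univ. Press, 2002.
\item[{[Wa]}] J. Wahl, Smoothings of normal surface singularities, Topology 20 (1981).
\item[{[We]}] A. Weinstein, The local structure of Poisson manifolds, J. Differential Geom. 18 (1983).
\item[{[Wi]}] J. Wierzba, Contractions of symplectic varieties, J. Algebraic Geom. 12 (2003).
\end{description}}

\end{document}
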